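\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\m}{\mathsf m}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}

\title[The resonant Fermi gas on the line]{Ground state energy of the one dimensional Fermi gas at a zero energy resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider spinless fermions on the line with a single-well pair potential tuned to the two-body binding threshold. The zero range model of this system, the fermionic Tonks--Girardeau gas, has zero energy density. We prove that the energy density of the actual gas at low density $\rho$ is
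\[
\frac{\pi\rho^3}{\sqrt3\,|\ln\rho|}\Big(1-\frac{4\cdot3^{1/4}+o(1)}{\sqrt{\pi|\ln\rho|}}\Big),
\]
independently of the potential. The same proof gives this formula for bosons with a three-body repulsion, as predicted by Pastukhov. We also show that $N$ fermions start to bind at the same coupling as two, and that slightly below the threshold the energy converges to that of the Lieb--Liniger gas. Square wells and Lennard-Jones potentials are among the examples.
\end{abstract}

\maketitle

\section{Introduction}

Spin-polarized fermionic atoms in a narrow waveguide behave as a one dimensional gas, and their attraction can be tuned until a pair is about to bind. At that point the two-body problem has a zero energy resonance and the scattering length $a$ is infinite. This is a one dimensional counterpart of the unitary Fermi gas.

Such a system is usually described by a zero range interaction. Cheon and Shigehara \cite{CS} observed that the resulting model is equivalent to the Bose gas of Lieb and Liniger \cite{LL}, with coupling proportional to $1/|a|$. At the resonance it becomes the fermionic Tonks--Girardeau gas \cite{GO}, which has the spectrum of free bosons. Its energy density vanishes, so it does not give even the leading term of the equation of state for a genuine potential. It also leaves open whether that gas is stable against the formation of clusters.

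The rigorous theory of dilute gases on the line concerns the opposite regime. For repulsive potentials and $\rho|a|\ll1$, Agerskov, Reuvers and Solovej \cite{ARS} proved that the energy density is $\frac{\pi^2}{3}\rho^3(1+2\rho a+\dots)$, for bosons and for spinless fermions. This is an expansion around the free Fermi gas, and it excludes $a=\infty$.

When the effective two-body coupling vanishes, collisions of three particles are expected to dominate \cite{GPABP}. For bosons with a three-body repulsion, Pastukhov \cite{Pa} derived an expansion in $1/|\ln\rho|$ by formal perturbation theory. Its first term corresponds to the Lieb--Yngvason theorem for the planar Bose gas \cite{LY}. Its second term is a Lee--Huang--Yang correction, of the kind proved for pair interactions in three and two dimensions in \cite{FS,FGJMO}. Dilute gases with three-body forces have been treated rigorously in three dimensions \cite{NRT}. On the line there are results in mean-field scaling limits \cite{NR}; see also \cite{DN}. To our knowledge, not even the leading term has been proved on the line for a fixed potential in the thermodynamic limit.

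Our main result, Theorem \ref{main}, proves the first two terms of Pastukhov's formula. It also shows that they give the energy of the resonant Fermi gas, whose Hamiltonian contains pair forces only. The link between the two systems is the resonance function. Dividing the wave function by one copy of it for each pair removes the pair potential and leaves a three-body potential. This identity goes back to Sutherland and Calogero \cite{Su,Ca}. We show that the three-body potential is repulsive whenever $x^2V(x)$ has a single well.

Several other tools are borrowed. The upper bound uses a quasi-free state multiplied by a short range factor, as in \cite{FGJMO}. The lower bound uses a three-body version of Dyson's lemma \cite{Dy,LY}, and removes neighbourhoods of the contact planes as in \cite{LSY,ARS}. To reach the second term we then eliminate the short scales one binary digit at a time with Gross's logarithmic Sobolev inequality \cite{Gr}. What remains is a mean-field problem of the type studied in \cite{Se}, which we treat directly.

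Section \ref{s2} defines the models and states the main theorem, and Section \ref{s3} proves it. Section \ref{s4} treats couplings near the resonance. Section \ref{s5} gives examples, one of which shows that a condition on the shape of the potential is needed.

\section{Main theorem}\label{s2}

A symmetric or antisymmetric wave function is determined by its restriction to
\[
\CC_N(\ell)=\{0<x_1<\dots<x_N<\ell\}.
\]

\emph{The Fermi gas.} Let $V:(0,\infty)\to\mathbb R$ be locally bounded. We denote by $E(N,\ell)$ the bottom of the spectrum of the Friedrichs extension of
\[
H_N=-\Delta+\sum_{i<j}V(x_j-x_i)\qquad\text{on }C_0^\infty(\CC_N(\ell)).
\]
This operator describes spinless fermions in a box, and equally impenetrable bosons. We make three assumptions.
\begin{itemize}
\item[(V1)] $V$ is bounded below, and $V(x)=O(x^{-4})$ as $x\to\infty$.
\item[(V2)] For some $x_0>0$, the function $x^2V(x)$ is nonincreasing on $(0,x_0]$ and nondecreasing on $[x_0,\infty)$. For some $c_0>0$, the function $x^2(V(x)+c_0)$ is nonincreasing near $0$.
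\item[(V3)] The equation $2f''=Vf$ has a positive solution on $(0,\infty)$ with $f(0^+)=0$ and $f(\infty)=1$.
\end{itemize}
Assumption (V3) says that a pair has a zero energy resonance and no bound state. By (V1) and (V2), $V\le0$ on $[x_0,\infty)$.

\emph{The Bose gas.} Let $W\ge0$ be a bounded, symmetric, translation invariant function on $\mathbb R^3$. Assume that it vanishes on triples of diameter at least $x_0$, and is bounded below by a positive constant on triples of small diameter. In this case $E(N,\ell)$ is the lowest eigenvalue of
\[
-\Delta+\sum_{i<j<k}W(x_i,x_j,x_k)
\]
on symmetric functions on $(0,\ell)^N$, with Dirichlet conditions.

In both cases
\[
E(N_1+N_2,\ell_1+\ell_2+x_0)\le E(N_1,\ell_1)+E(N_2,\ell_2),
\]
and we shall see that $E\ge0$. By the standard subadditivity argument \cite{Ru}, the limit
\[
e(\rho)=\lim_{\ell\to\infty,\ N/\ell\to\rho}\frac{E(N,\ell)}{\ell}
\]
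exists. It is convex and nondecreasing, with $e(0)=0$, and
\begin{equation}\label{sub}
(\ell+x_0)\,e\Big(\frac N{\ell+x_0}\Big)\le E(N,\ell).
\end{equation}

\begin{theorem}\label{main}
For the Fermi gas under \textup{(V1)--(V3)}, and for the Bose gas with three-body potential $W$,
\[
e(\rho)=\frac{\pi\rho^3}{\sqrt3\,|\ln\rho|}\Big(1-\frac{4\cdot3^{1/4}}{\sqrt{\pi|\ln\rho|}}+o\big(|\ln\rho|^{-1/2}\big)\Big)\qquad\text{as }\rho\to0 .
\]
\end{theorem}

The unit of length inside the logarithm affects only the error term. For the Bose gas these are the first two terms of formula (3.14) in \cite{Pa}. We do not prove its third term.

\section{Proof of Theorem \ref{main}}\label{s3}

We first put both gases in the same form and prove the upper bound. The remaining lemmas give the lower bound. Throughout,
\[
L=|\ln\rho|,\qquad g=\frac{2\sqrt3\,\pi}{L},\qquad\beta=\frac{\sqrt2}{3\pi}.
\]
The theorem then reads $e(\rho)=\rho^3(g/6-\beta g^{3/2}+o(g^{3/2}))$. The constant $\beta$ comes from the integral
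\begin{equation}\label{int}
\frac1{2\pi}\int_0^\infty\Big(\sqrt{p^4+2\mu p^2}-p^2-\mu\Big)dp=-\beta\mu^{3/2}.
\end{equation}
We always take $\rho$ small, and $o(1)$ refers to $\rho\to0$. Positive constants $c,C$ may depend on the potential and on the auxiliary parameters $K,\eta,d,M$, which stay fixed in this limit.

\begin{lemma}\label{two}
Assume \textup{(V1)--(V3)}. Put $w=f'/f$ and
\[
U(a,a')=2w(a)w(a')-2w(a+a')\big(w(a)+w(a')\big).
\]
Then $f$ is nondecreasing and log-concave, $f(x)\le Cx$, and $0\le1-f(x)\le Cx^{-2}$. Moreover, for some $r_0>0$,
\begin{equation}\label{U}
U\ge0,\qquad U\ge c\ \text{ on }(0,2r_0]^2,\qquad
\iint_{a+a'>R}U\,f(a)^2f(a')^2\,da\,da'\le CR^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
For $x\ge x_0$ we have $f'(x)=-\frac12\int_x^\infty Vf$, so $0\le f'\le Cx^{-3}$ there. Since $f''$ is bounded below and $f(0^+)=0$, we have $f\le Cx$.

Put $u=xw$ and $q=x^2V/2$. Then $xu'=u-u^2+q$. The function
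\[
p=f^2u'=\frac{f^2}{x}(u-u^2+q)
\]
is locally of bounded variation, and differentiation gives $dp=x^{-1}f^2\,dq$. So $p$ is nonincreasing on $(0,x_0]$ and nondecreasing on $[x_0,\infty)$.

If $p$ were positive at a point of $[x_0,\infty)$, then $u$ would increase strictly from there on. This contradicts $0\le u\to0$ at infinity. If $p$ were positive at a point of $(0,x_0]$, then $u'\ge cx^{-2}$ near $0$. This gives $f'<0$ near $0$, which is impossible. Hence $u$ is nonincreasing and nonnegative, and the claims on $f$ follow.

The identity
\begin{equation}\label{Uid}
\tfrac12(a+a')\,U=w(a)\big(u(a')-u(a+a')\big)+w(a')\big(u(a)-u(a+a')\big)
\end{equation}
shows that $U\ge0$. The integral bound follows from $Uf(a)^2f(a')^2\le2f'(a)f'(a')$.

Finally let $a\le a'$ be small. By (V2) and $p\le0$, we have $p(x)\le-c_0\int_0^xf^2$ for small $x$. Also $f(y)/f(x)\ge(y/x)^{u(a)}$ for $a\le y\le x$. For $a'+a/2\le x\le a'+a$ we have $a/x\le2/3$, and so
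\[
-u'(x)\ge c_0\int_a^x(y/x)^{2u(a)}dy\ge\frac{c_0\,a'}{3(2u(a)+1)} .
\]
The first term in \eqref{Uid} now gives $U\ge c_0u(a)/(12u(a)+6)$. This is bounded below because $u(0^+)>0$.
\end{proof}

Let $F=\prod_{i<j}f(x_j-x_i)$ and $U_{ijk}=U(x_j-x_i,x_k-x_j)$. Direct differentiation gives $H_NF=F\sum_{i<j<k}U_{ijk}$. Therefore the energy of $F\psi$ is
\begin{equation}\label{Q}
Q(\psi)=\int_{\CC_N(\ell)}F^2\Big(|\nabla\psi|^2+\sum_{i<j<k}U_{ijk}|\psi|^2\Big)
\end{equation}
for compactly supported Lipschitz $\psi$. It follows that $E(N,\ell)$ is the infimum of $Q(\psi)/\|F\psi\|^2$ over all $\psi\in H^1(\CC_N(\ell))$ that vanish at $x_1=0$ and at $x_N=\ell$. Indeed, we may truncate $\psi$ to be bounded. Cutting off the gaps smaller than $\delta$ then has a cost that tends to zero with $\delta$, because $f\le Cx$.

The same description holds for the Bose gas, with $f=1$ and $U(a,a')=W(0,a,a+a')$. All conclusions of Lemma \ref{two} hold for it except $f\le Cx$, which is not used again. From now on we treat both gases together.

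\begin{lemma}\label{upper}
$e(\rho)\le\rho^3\big(g/6-\beta g^{3/2}+o(g^{3/2})\big)$.
\end{lemma}

\begin{proof}
Put
\[
\varrho=\rho(1+1/L),\quad\mu=g\varrho^2,\quad\ell=L^2/\rho,\quad b=\rho^{-1}e^{-L^{1/4}},\quad\varepsilon_p=\sqrt{p^4+2\mu p^2}.
\]
Fix $M>1$. For $1/M\le|p|/\sqrt\mu\le M$ set
\[
\hat\gamma(p)=\frac{p^2+\mu}{2\varepsilon_p}-\frac12,\qquad\hat\alpha(p)=-\frac{\mu}{2\varepsilon_p},
\]
and let both vanish elsewhere. Then $\hat\alpha^2=\hat\gamma(1+\hat\gamma)$. Write $\gamma(x)=\int\hat\gamma(p)e^{ipx}dp/2\pi$, and likewise for $\alpha$. Their $k$-th derivatives are $O(\mu^{(k+1)/2})$. Let $0\le\chi\le1$ be supported in $[0,\ell]$ and equal to $1$ on $[1/\rho,\ell-1/\rho]$, with $|\chi'|\le\rho$.

We use the following fact (see \cite{Na}). If $\Gamma$ is trace class, $A$ has a symmetric kernel and
$\big(\begin{smallmatrix}\Gamma&A\\A^*&1+\bar\Gamma\end{smallmatrix}\big)\ge0$,
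then there is a state on the bosonic Fock space with two-point functions $\Gamma$ and $A$ that obeys Wick's rule. We apply it to the kernels $\chi(x)\gamma(x-y)\chi(y)$ and $\chi(x)\alpha(x-y)\chi(y)$, and then shift the field $a_x$ by $\chi(x)\sqrt{\varrho-\gamma(0)}$.

For three points with mean $\bar x$ let $r^2=\sum(x_i-\bar x)^2$. By Wick's rule:
\begin{itemize}
\item the density is $\varrho\chi^2$, and the $k$-point densities satisfy $\varrho^{(k)}\le C\rho^k$ for $k=2,3$;
\item the kinetic energy is at most $\ell\int p^2\hat\gamma\,dp/2\pi+C\rho^2$;
\item $\langle\partial a_{x_1}^*a_{x_2}^*a_{x_3}^*a_{x_3}a_{x_2}\partial a_{x_1}\rangle\le C\rho^5$;
\item $\varrho^{(3)}\le\varrho^3+6\varrho^2(\gamma(0)+\alpha(0))+C\rho^3/L$ when $r\le b$.
\end{itemize}
On observables that conserve the particle number, this state is a mixture of normalized symmetric functions $\Phi\in H^1_0((0,\ell)^N)$. We write $\mathbb E$ for the average over the mixture, and extend $F$ and $Q$ to the cube by symmetry.

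Let $h(r)$ be $\ln(r/L)/\ln(b/L)$ truncated to $[0,1]$. Let $G$ be the minimum of $h(r)$ over all triples, with $G=1$ if $N\le2$. We estimate $\mathbb EQ(G\Phi)$, using $F,G\le1$.

In cylindrical coordinates the volume element of a triple is $\sqrt3\,r\,dr\,d\theta\,d\bar x$. Since $|\nabla G|^2\le\sum h'(r)^2$,
\[
\mathbb E\int|\nabla G|^2|\Phi|^2\le\frac\ell6\,\frac{2\sqrt3\,\pi}{\ln(b/L)}\,\sup_{r\le b}\varrho^{(3)} .
\]
By the Schwarz inequality, the mixed term in $|\nabla(G\Phi)|^2$ contributes at most $C\ell\rho^4b$. By \eqref{U}, the potential contributes at most $C\ell\rho^3L^{-2}$. Hence
\[
\frac1\ell\,\mathbb EQ(G\Phi)\le\frac{g\varrho^3}6+\int\big((p^2+\mu)\hat\gamma+\mu\hat\alpha\big)\frac{dp}{2\pi}+C\rho^3L^{-7/4}.
\]
On its support the integrand equals $\frac12(\varepsilon_p-p^2-\mu)$.

The loss of norm satisfies $\delta:=1-\mathbb E\|FG\Phi\|^2\le C\ell(\rho^2+\rho^3b^2)$. This is smaller than every power of $1/L$. Consequently
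\[
\mathbb E\big(N\|FG\Phi\|^2\big)\ge\mathbb EN-(\delta\,\mathbb EN^2)^{1/2}\ge\rho(\ell+x_0).
\]
By \eqref{sub} and Jensen's inequality, $(\ell+x_0)e(\rho)\le\mathbb EQ(G\Phi)/(1-\delta)$. Let $\rho\to0$, then $M\to\infty$, and use \eqref{int}.
\end{proof}

For the lower bound we divide the particles into groups of $n$ consecutive ones, where $3\le n\le L^{2/3}$. A \emph{block} is a pair $(\ell,\omega)$ with $\omega:(0,\ell)\to(0,1]$ log-concave. On $\CC_n(\ell)$ put
\[
\m=F^2\prod_j\omega(x_j),\qquad\|\psi\|_\m^2=\int\m|\psi|^2 .
\]
Let $Q_\omega$ be the form \eqref{Q} with $\m$ in place of $F^2$. Let $\EE(\ell,\omega)$ be the infimum of $Q_\omega(\psi)/\|\psi\|_\m^2$ over Lipschitz $\psi$, with no boundary condition. Put $s=\ell e^{-L^{1/4}}$. We call the block \emph{regular} if
\[
\rho^{-1/3}\le\ell\le L/\rho\qquad\text{and}\qquad\omega\ge1-L^{-2}\ \text{ on }[s,\ell-s].
\]
For such lengths $s\ge\rho^{-1/4}$.

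\begin{lemma}\label{blocks}
Suppose that $\EE(\ell,\omega)\ge A-B\ell$ for all regular blocks, where $0<A\le L\rho^2$ and $B\ge A\rho/L$. Then
\[
e(\rho)\ge\frac{A\rho}{n+1}-B-CL^3\rho^{7/2}.
\]
\end{lemma}

\begin{proof}
We first show that every block satisfies
\begin{equation}\label{crude}
\EE(\ell,\omega)\ge c(1+\ell)^{-4}.
\end{equation}
Freezing all but three consecutive particles reduces this to $n=3$, since $f$ is log-concave. Let $\lambda_0=r_0/(r_0+\ell)$. For $\lambda_0\le\lambda\le1$, let $\Lambda_\lambda$ keep the centre of mass fixed and replace each of the two gaps $a$ by $\min(a,r_0)+\lambda(a-r_0)_+$.

The vector $\Lambda_\lambda x$ is majorized by $x$. So it lies in $\CC_3(\ell)$, and $\prod\omega(x_j)$ does not decrease. Each factor of $F$ is either unchanged or at least $f(r_0)$. Thus $\m(\Lambda_\lambda x)\ge c\,\m(x)$. The map is injective, its Jacobian is at least $\lambda_0^2$, and $|\partial_\lambda\Lambda_\lambda|\le C\ell$. Integrating $\nabla\psi$ along these paths gives
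\[
\|\psi\|_\m^2\le C\lambda_0^{-2}\Big(\int_{\text{both gaps}\,\le2r_0}\m|\psi|^2+\ell^2\int\m|\nabla\psi|^2\Big).
\]
With \eqref{U} this proves \eqref{crude}.

Now consider $N$ particles in a large box. Let $y_0=0$ and $y_i=x_{i(n+1)}$. The interval $I_i=(y_{i-1},y_i)$, of length $\ell_i$, contains a group of $n$ particles. Keep in $Q$ only the derivatives and triples internal to the groups. For each group, integrate first over its own coordinates. This gives
\[
Q(\psi)\ge\int F^2|\psi|^2\sum_{i\le N/(n+1)}\EE(\ell_i,\omega_i),\qquad
\omega_i(x)=\prod_{x_k\notin I_i}f(|y_{i-1}+x-x_k|)^2 .
\]
The bound $\EE\ge A-B\ell_i$ holds for $\ell_i<\rho^{-1/3}$ by \eqref{crude}. It holds for $\ell_i>L/\rho$ because $\EE\ge0$. For the other lengths,
\[
\sup_{[s,\ell_i-s]}(1-\omega_i)\le C\sum_{x_k\notin I_i}\big(\rho^{-1/4}+\operatorname{dist}(x_k,I_i)\big)^{-2}.
\]
These intervals are disjoint and have length at least $\rho^{-1/3}$, so the sum over $i$ of the right side is at most $CN\rho^{1/2}$. Hence at most $CNL^2\rho^{1/2}$ of them fail to be regular, and each of those loses at most $A$. Sum over $i$ and take the thermodynamic limit.
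\end{proof}

For a regular block, let $\OO\subset\CC_n(\ell)$ be the set where all gaps and both distances to the walls exceed $s$. The shift $z_j=x_j-js$ maps $\OO$ onto $\CC_n(\ell')$, where $\ell'=\ell-(n+1)s$. On $\OO$ we have
\[
\m\ge1-Cn^2s^{-2}-nL^{-2}\ge1-1/L .
\]

\begin{lemma}\label{norm}
If the block is regular and $Q_\omega(\psi)\le L\ell^{-2}\|\psi\|_\m^2$, then $\int_\OO|\psi|^2\ge(1-4/L)\|\psi\|_\m^2$.
\end{lemma}

\begin{proof}
Let $x_j^*=j\ell/(n+1)$ and $x^t=(1-t)x+tx^*$ for $0\le t\le t_0=(n+1)s/\ell$. The map $x\mapsto x^{t_0}$ sends $\CC_n(\ell)$ onto $\OO$. Since $\m\le1$ is log-concave,
\[
\m(x^t)\ge\m(x)\m(x^*)\ge(1-1/L)\m(x).
\]
The Jacobian $(1-t)^n$ is also at least $1-1/L$. By Minkowski's inequality,
\[
(1-1/L)\|\psi\|_\m\le\|\psi\|_{L^2(\OO)}+t_0\sqrt n\,\ell\,Q_\omega(\psi)^{1/2}.
\]
It remains to note that $t_0\sqrt{nL}\le1/L$.
\end{proof}

For the rest of this section fix $K>1$ and $0<\eta<1/4$, and put
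\[
n=\lfloor K/\sqrt g\rfloor,\qquad J=\lfloor(\ln L)^2\rfloor,\qquad g_1=g(1-L^{-2/3}).
\]
Let $T=-\Delta$ on $[0,1]^n$ with Neumann conditions, and let $N_I$ be the number of coordinates in the interval $I$. With the sum running over dyadic intervals, define
\[
E_\eta=\inf\spec\Big((1-\eta)T+g_14^J\sum_{|I|=2^{-J}}\mathbf 1[N_I=3]\Big).
\]
The constant function gives $E_\eta\le gn^3/6=O(\sqrt L)$.

\begin{lemma}\label{dyson}
Uniformly over regular blocks, $\ell^2\EE(\ell,\omega)\ge E_\eta-o(1)$.
\end{lemma}

\begin{proof}
Put $b=2^{-J}\ell'$. Then $\ln(b/s)\le L^{1/4}$, and $s/b$ is smaller than every power of $1/L$.

\emph{Step 1: three particles.} Let
\[
D=\{y_1<y_2<y_3:\ 0<y_i-(i-1)s<b\ \text{ for }i=1,2,3\}.
\]
Let $D^+$ be the part of $D$ where both gaps exceed $s$. It has volume $b^3/6$. Put $\sigma=\eta$ on $D^+$ and $\sigma=1$ elsewhere. With $F_3$ the function $F$ for three particles, we claim that
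\begin{equation}\label{three}
\cA:=\int_D\sigma F_3^2\big(|\nabla\psi|^2+U|\psi|^2\big)\ge\frac{g_1}{b^2}\int_{D^+}|\psi|^2 .
\end{equation}

Use the centre of mass $t$ and polar coordinates $(r,\theta)$, $0<\theta<\pi/3$, in the relative plane. The gaps are $\sqrt2\,r\sin\theta$ and $\sqrt2\,r\sin(\pi/3-\theta)$, and the metric is $3dt^2+dr^2+r^2d\theta^2$. Let $\cA_1$ be the contribution to $\cA$ from $r_0<r<s$, and let $\cA_2=\cA-\cA_1$. Note that $\sigma=1$ for $r<s$.

For $(\tau,\tau')\in(0,1)^2$ consider the curve $y(r)$, $r_0/2\le r\le b/16$, given by
\[
\theta=\kappa+\tau(\pi/3-2\kappa),\qquad t=\nu+\tau'(b-2\nu),
\]
where $\kappa=\frac14(1+r)^{-1/2}$ and $\nu=4\max(r,s)$. These curves are disjoint and lie in $D$. The volume element is
\[
\sqrt3\,r(\pi/3-2\kappa)(b-2\nu)\,dr\,d\tau\,d\tau' .
\]
On the curves both gaps exceed $c\sqrt r$, so $F_3^2\ge\max(c,1-C/r)$. Also $|y'(r)|^2\le1+C/r$ for $r<s$, and $|y'(r)|\le C$ always.

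Let $\bar\psi(r)=\iint\psi(y(r))\,d\tau\,d\tau'$. By the Schwarz inequality,
\[
|\bar\psi(s)-\bar\psi(r_0)|^2\le\frac{\sqrt3\,\cA_1}{\pi b}\int_{r_0}^s\Big(1+\frac C{\sqrt r}+\frac{Cs}b\Big)\frac{dr}r\le\frac{\sqrt3\,L}{\pi b}\,\cA_1 ,
\]
where we used $\ln s\le L+\ln L-L^{1/4}$. In the same way,
\[
|\bar\psi(r)-\bar\psi(s)|^2\le CL^{1/4}\cA_2/b\qquad(s\le r\le b/16).
\]
For $r\le r_0$ we have $U\ge c$. Hence
\[
|\bar\psi(r_0)|^2\le C\int_{r_0/2}^{r_0}\big(|\bar\psi|^2+|\bar\psi'|^2\big)dr\le C\cA_2/b .
\]

Let $D'$ be the part of $D$ where both gaps exceed $1$ and their sum exceeds $2s$. It is convex, has diameter $O(b)$, and lies in $\{r>s\}$. It contains $D^+$ and the pieces $b/32\le r\le b/16$ of the curves. The Poincar\'e inequality for convex sets gives a constant $\psi_0$ with $\int_{D'}|\psi-\psi_0|^2\le Cb^2\cA_2$. In particular $|\bar\psi(r)-\psi_0|^2\le C\cA_2/b$ for some $r$ in that range. Altogether,
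\begin{align*}
\Big(\frac6{b^2}\int_{D^+}|\psi|^2\Big)^{1/2}
&\le\Big(\frac{\sqrt3L}\pi\cA_1\Big)^{1/2}+\big(CL^{1/4}\cA_2\big)^{1/2}\\
&\le\Big(\frac{\sqrt3L}\pi+CL^{1/4}\Big)^{1/2}\cA^{1/2}.
\end{align*}
This proves \eqref{three}.

\emph{Step 2: summation.} Divide $(0,\ell')$ into $2^J$ intervals $I$ of length $b$. Let $\DD_{j,I}$ be the set of $x\in\CC_n(\ell)$ such that $z_j,z_{j+1},z_{j+2}\in I$ and
\[
0<z_1<\dots<z_{j-1}<\inf I,\qquad\sup I<z_{j+3}<\dots<z_n<\ell' .
\]
A chain with no $z_i$ in it imposes no condition. On $\DD_{j,I}$ all distances exceed $s$, except possibly those inside the triple. So $\m\ge(1-1/L)F_3^2$ there. When the other particles are fixed, the triple ranges over a translate of $D$, and $D^+$ corresponds to $\OO$.

A point outside $\OO$ lies in at most one $\DD_{j,I}$, because a gap of size at most $s$ determines $I$ and hence the triple. At a point of $\OO$, the triples that occur are disjoint. We may therefore sum \eqref{three} over $j$ and $I$, and obtain
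\[
Q_\omega(\psi)\ge(1-1/L)\int_\OO\Big((1-\eta)|\nabla\psi|^2+\frac{g_1}{b^2}\sum_I\mathbf 1[N_I(z)=3]\,|\psi|^2\Big).
\]
Extend $\psi$ symmetrically in the variables $z$ and rescale to the unit cube. The right side is then seen to be at least $(1-1/L)\ell^{-2}E_\eta\int_\OO|\psi|^2$. Lemma \ref{norm} and $E_\eta=O(\sqrt L)$ complete the proof.
\end{proof}

We next pass from the scale $2^{-J}$ to a fixed scale. Put
\[
X_k=4^k\sum_{|I|=2^{-k}}\binom{N_I}3,\qquad Y_k=4^k\sum_{|I|=2^{-k}}\binom{N_I}4 .
\]

\begin{lemma}\label{coarse}
Fix $k_0\ge1$. There are $g'=g(1+O(L^{-2/3}))$ and $0\le h\le C_0g^2/\eta$, with $C_0$ an absolute constant, such that
\[
E_\eta\ge\inf\spec\big((1-2\eta)T+g'X_{k_0}-hY_{k_0}\big)-o(1).
\]
\end{lemma}

\begin{proof}
Let $\varphi\ge0$ be the normalized ground state for $E_\eta$. The potential is nonnegative, so pointwise
\[
\varphi\le e^{E_\eta/L}e^{-(1-\eta)T/L}\varphi .
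\]
By the $L^2\to L^\infty$ bound for the heat semigroup in four variables, any four coordinates have joint density at most $CL^2$ under $\varphi^2$. Hence $\langle\varphi,Y_J\varphi\rangle\le Cn^4L^22^{-J}=o(1)$. Since $\binom m3\le\mathbf 1[m=3]+4\binom m4$, we get
\[
E_\eta\ge\inf\spec\big((1-\eta)T+g_1X_J\big)-o(1).
\]

We claim that for $\vartheta>0$ and $0\le hn\le g'\le g$,
\begin{equation}\label{step}
\vartheta T+g'X_k-hY_k\ge\Big(g'-\frac{C_1g^2}\vartheta\Big)X_{k-1}-\Big(\frac h2+\frac{C_1g^2}\vartheta\Big)Y_{k-1},
\end{equation}
where $C_1$ is an absolute constant.

Let $\tau_j$ flip the $k$-th binary digit of $x_j$. For every $\varphi\in H^1$, the Schwarz inequality gives
\[
\tfrac12\sum_j\|\varphi-\varphi\circ\tau_j\|^2\le4^{-k}\|\nabla\varphi\|^2 .
\]
Fix all other digits, and let $\mathbb E$ denote the average over the $k$-th digits. Gross's inequality on the discrete cube \cite{Gr} states that
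\[
\operatorname{Ent}(\varphi^2):=\mathbb E\Big(\varphi^2\ln\frac{\varphi^2}{\mathbb E\varphi^2}\Big)\le\frac12\sum_j\mathbb E(\varphi-\varphi\circ\tau_j)^2 .
\]
For any function $P$ of these digits, the Gibbs variational principle gives
\begin{equation}\label{gibbs}
\vartheta\operatorname{Ent}(\varphi^2)+\mathbb E(P\varphi^2)\ge-\vartheta\ln\mathbb E\big(e^{-P/\vartheta}\big)\,\mathbb E\varphi^2 .
\end{equation}

Take $P=4^{-k}(g'X_k-hY_k)$. It is a sum of independent terms $P_I$, one for each dyadic interval of length $2^{1-k}$. If $N_I=m$, then
\[
P_I=v(B)+v(m-B),\qquad v(i)=g'\binom i3-h\binom i4,
\]
where $B$ is binomial with parameters $m$ and $1/2$. We have $P_I=0$ for $m\le2$, and in general
\[
4\,\mathbb EP_I=g'\binom m3-\frac h2\binom m4 .
\]
The second differences of $v$ are $g'i-h\binom i2\in[0,gi]$. So $P_I$ is convex in $B$ and symmetric about $m/2$, and
\[
0\le P_I-\min P_I\le gm(B-m/2)^2 .
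\]
Using $e^{-x}\le1-x+x^2/2$ for $x\ge0$, we find
\[
-\vartheta\ln\mathbb Ee^{-P_I/\vartheta}\ge\mathbb EP_I-\frac{\mathbb E(P_I-\min P_I)^2}{2\vartheta}\ge\mathbb EP_I-\frac{g^2m^4}\vartheta\,\mathbf 1[m\ge3].
\]
For $m\ge3$, $m^4$ is bounded by an absolute multiple of $\binom m3+\binom m4$. Insert this in \eqref{gibbs}, multiply by $4^k$ and integrate over the other digits. This proves \eqref{step}.

Apply \eqref{step} for $k=J,\dots,k_0+1$, with $\vartheta_k=\eta/(2(k-k_0)^2)$, starting from $g'=g_1$ and $h=0$. We have $\sum\vartheta_k<\eta$. At every stage $h=O(g^2J^2)$ and $g_1-g'=O(g^2J^3)$, so $hn\le g'$ remains true. The final value of $h$ is $2C_1g^2\eta^{-1}\sum_{i=1}^{J-k_0}i^22^{1-i}$, which has the required bound.
\end{proof}

\begin{lemma}\label{bog}
$\displaystyle\liminf_{\rho\to0}\Big(E_\eta-\frac{gn^3}6\Big)\ge-\frac{\beta K^3}{\sqrt{1-2\eta}}-\frac{K^2}2$.
\end{lemma}

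\begin{proof}
\emph{Step 1: expansion of the potential.} Put $d=2^{-k_0}$, $\bar m=nd$ and $Z_I=(N_I-\bar m)/\sqrt{\bar m}$ for the dyadic intervals of length $d$. Then
\[
g'X_{k_0}-hY_{k_0}\ge d^{-2}\sum_Iv(N_I),\qquad v(m)=g'\Big(\frac{m^3}6-\frac{m^2}2\Big)-\frac{hm^4}{24}.
\]
Since $hn^2=O(g)$, for $0\le m\le n$ we have
\[
v(m)-v(\bar m)-v'(\bar m)(m-\bar m)=g'(m-\bar m)^2\Big(\frac{2\bar m+m}6+O(1)\Big).
\]
For $m=N_I$, the right side divided by $d^2$ is at least $(K^2/2-o(1))\min(Z_I^2,n^{1/3})$. To see this, treat $Z_I^2\le\sqrt n$ and $Z_I^2>\sqrt n$ separately. The linear terms sum to zero, and $(g-g')n^3=o(1)$. With $\mu=K^2/(1-2\eta)$, Lemma \ref{coarse} therefore gives
\begin{equation}\label{red}
E_\eta\ge\frac{gn^3}6-\frac{K^2}{2d}-\frac{C_0K^4d}{\eta}+(1-2\eta)E'-o(1),
\end{equation}
where
\[
E'=\inf\spec\Big(T+\Big(\frac\mu2-o(1)\Big)\sum_I\min(Z_I^2,n^{1/3})\Big).
\]
Let $\varphi$ be the normalized ground state for $E'$, and write $\langle\cdot\rangle$ for expectation under $\varphi^2$. The constant trial function shows that $\|\nabla\varphi\|^2\le E'\le C$.

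\emph{Step 2: fluctuations.} For bounded real $\phi$ with $\int_0^1\phi=0$, put $S=\sum_j\phi(x_j)$ and $\xi[\phi]=S/\sqrt n$. We claim that
\begin{equation}\label{fluct}
\langle\xi[\phi]^2\rangle\le C\|\phi\|_2^2 .
\end{equation}
Let $\Sigma=\langle\sum_j\phi(x_j)^2\rangle$. The one dimensional Sobolev inequality gives $\Sigma\le Cn\|\phi\|_2^2$. The primitive $\int_0^x\phi$ vanishes at both ends and is bounded by $\|\phi\|_2$. Integrating each term $\phi(x_j)(S-\phi(x_j))\varphi^2$ by parts in $x_j$ gives
\[
\langle S^2\rangle\le\Sigma+2\|\phi\|_2\big(\sqrt n\,\langle S^2\rangle^{1/2}+\Sigma^{1/2}\big)\|\nabla\varphi\|,
\]
and \eqref{fluct} follows.

We have $Z_I=\xi[\phi_I]$ with $\phi_I=d^{-1/2}\mathbf 1_I-d^{1/2}$. Put $p_k=\pi k$, $e_k=\sqrt2\cos(p_kx)$ and $\xi_k=\xi[e_k]$. Fix an integer $M$ and set
\[
\xi=(\xi_1,\dots,\xi_M),\qquad Z_I^M=\sum_{k=1}^M(\phi_I,e_k)\xi_k,\qquad R^2=\sum_{k=1}^{2M}\xi_k^2 .
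\]
Then $\sum_I(Z_I^M)^2=\xi\cdot B\xi$, where $B$ is the compression to $e_1,\dots,e_M$ of the projection onto step functions. Thus $0\le B\le1$, and $\tr B\to1/d-1$ as $M\to\infty$.

Let $\chi=\chi_0(R^2n^{-1/4})$, where $0\le\chi_0\le1$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. By \eqref{fluct}, the probability that $R^2\ge n^{1/4}$ tends to zero. On the support of $\chi$ we have $(Z_I^M)^2\le n^{1/3}$. Hence, everywhere,
\[
\min(Z_I^2,n^{1/3})\ge\chi\,(Z_I^M)^2-2|Z_I^M|\,|Z_I-Z_I^M| .
\]
By \eqref{fluct} again,
\begin{equation}\label{Ep}
E'\ge\|\nabla\varphi\|^2+\frac\mu2\langle\chi\,\xi\cdot B\xi\rangle-\epsilon_M-o(1),
\end{equation}
where $\epsilon_M$ is independent of $\rho$ and tends to zero as $M\to\infty$.

\emph{Step 3: completing the square.} If $\mathbf v$ is a smooth vector field tangent to the faces of the cube, expanding $\|\nabla\varphi+\mathbf v\varphi\|^2\ge0$ gives
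\[
\|\nabla\varphi\|^2\ge\langle\operatorname{div}\mathbf v-|\mathbf v|^2\rangle .
\]
Take $\mathbf v=\chi\nabla(\frac12\xi\cdot A\xi)$, with $A$ a fixed symmetric matrix. Let $D=\operatorname{diag}(p_1^2,\dots,p_M^2)$. For $k,l\le M$,
\[
\Delta\xi_k=-p_k^2\xi_k,\qquad\nabla\xi_k\cdot\nabla\xi_l=p_k^2\delta_{kl}+O(R/\sqrt n).
\]
On the support of $\chi$ we have $R^3/\sqrt n=o(1)$. The term containing $\nabla\chi$ is bounded, and is supported where $R^2\ge n^{1/4}$. Therefore
\begin{equation}\label{kin}
\|\nabla\varphi\|^2\ge\tr(AD)-\langle\chi\,\xi\cdot(AD+ADA)\xi\rangle-o(1).
\end{equation}
Choose
\[
\Omega=(D^2+2\mu D^{1/2}BD^{1/2})^{1/2},\qquad A=\tfrac12(D^{-1/2}\Omega D^{-1/2}-1).
\]
Then $(A+\frac12)D(A+\frac12)=\frac14D+\frac\mu2B$. So the quadratic terms in \eqref{Ep} and \eqref{kin} cancel, and $\tr(AD)=\frac12\tr(\Omega-D)$.

The derivative of $\tr\Omega-\mu\tr B$ in a direction $\dot B\ge0$ is
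\[
\mu\tr\big((D^{1/2}\Omega^{-1}D^{1/2}-1)\dot B\big).
\]
This is nonpositive because $\Omega\ge D$. Comparing with $B=1$, we obtain
\[
\tr(AD)-\frac\mu2\tr B\ge\frac12\sum_{k=1}^M\Big(\sqrt{p_k^4+2\mu p_k^2}-p_k^2-\mu\Big)\ge-\beta\mu^{3/2}.
\]
The last step uses \eqref{int}, since the summand is negative and increasing in $p_k$. Letting $M\to\infty$ gives
\[
\liminf_{\rho\to0}E'\ge\frac\mu2\Big(\frac1d-1\Big)-\beta\mu^{3/2}.
\]
In \eqref{red} the terms $K^2/2d$ cancel. Now let $d\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound is Lemma \ref{upper}. For the lower bound fix $K$, and put
\[
\Gamma=\frac{gn^3}6-\beta K^3-K^2,\qquad\bar\ell=\frac{n+1}\rho .
\]
Choose $\eta$ small, depending on $K$. By Lemmas \ref{dyson} and \ref{bog}, for small $\rho$ every regular block satisfies
\[
\EE(\ell,\omega)\ge\frac\Gamma{\ell^2}\ge\frac{3\Gamma}{\bar\ell^{\,2}}-\frac{2\Gamma}{\bar\ell^{\,3}}\,\ell .
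\]
Lemma \ref{blocks} then gives
\[
\frac{e(\rho)}{\rho^3}\ge\frac\Gamma{(n+1)^3}-CL^3\rho^{1/2}=\frac g6-\Big(\beta+\frac3{2K}+o(1)\Big)g^{3/2}.
\]
Since $K$ is arbitrary, the theorem follows.
\end{proof}

\section{Properties of the gas near the resonance}\label{s4}

We now replace $V$ by $\lambda V$, and first determine when clusters can form. The coincidence of the two-body and many-body thresholds was discussed for one dimensional helium by Krotscheck and Miller \cite{KM}. For the inverse square potential, the analogue of the next proposition is the many-particle Hardy inequality of \cite{HHLT}.

\begin{proposition}
Assume \textup{(V1)--(V3)}, and let $N\ge2$ and $\lambda\ge0$. The Hamiltonian of $N$ fermions on the whole line with pair potential $\lambda V$ is nonnegative if and only if $\lambda\le1$.
\end{proposition}

\begin{proof}
The operator equals $\lambda H_N+(1-\lambda)(-\Delta)$, and $H_N\ge0$ by \eqref{U} and \eqref{Q}. This settles $\lambda\le1$.

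Let $\lambda>1$. For one pair take the relative wave function $f\chi_R$, where $\chi_R=\chi_0(\cdot/R)$. Its energy is
\[
2\lambda\int f^2\chi_R'^2-2(\lambda-1)\int|(f\chi_R)'|^2 .
\]
This is negative for large $R$. The centre of mass and the other particles can be given arbitrarily small energy by spreading them over distant intervals.
\end{proof}

Below the threshold, the duality of Cheon and Shigehara appears when the scattering length is comparable with the mean distance between particles. Let $e_{\rm LL}(\varkappa)$ be the ground state energy density of the Lieb--Liniger gas \cite{LL}, at density one and with pair interaction $2\varkappa\delta$.

\begin{proposition}
Let $V$ be bounded and satisfy \textup{(V1)--(V3)}. Fix $\varkappa>0$ and define $t$ by $2t\int_0^\infty f'^2=\varkappa\rho$. Then the energy density $e_t(\rho)$ of the Fermi gas with potential $(1-t)V$ satisfies
\[
\lim_{\rho\to0}\rho^{-3}e_t(\rho)=e_{\rm LL}(\varkappa).
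\]
\end{proposition}

\begin{proof}
Boundedness and (V2) imply $V\le0$. So the form \eqref{Q} acquires the nonnegative potential $t\sum|V(x_j-x_i)|$. Lemmas \ref{blocks} and \ref{norm} remain valid for the new form. Also $t\int_0^\infty|V|f^2=\varkappa\rho$.

On $\CC_n(\ell)$, the Lieb--Liniger form with interaction $2\varkappa\rho\delta$ is
\[
\int|\nabla\Phi|^2+\varkappa\rho\sum_j\int_{x_j=x_{j+1}}|\Phi|^2\prod_{i\ne j}dx_i .
\]
Let $E^{\rm D}(n,\ell)$ and $E^{\rm N}(n,\ell)$ be its lowest eigenvalues with Dirichlet and Neumann walls. Let $\varepsilon(v)$ be its thermodynamic energy per particle at specific volume $v$. This function is convex and decreases to zero. It satisfies $\varepsilon(1/\rho)=\rho^2e_{\rm LL}(\varkappa)$ and $E^{\rm D}(n,\ell)\ge n\varepsilon(\ell/n)$.

\emph{Upper bound.} Fix $n$ and a Lipschitz function on $\CC_n(n)$ that vanishes at the walls. Rescale it to a normalized function $\Phi$ on $\CC_n(n/\rho)$. Use the trial function $G\Phi$, with $G$ as in Lemma \ref{upper}. The terms containing $\nabla G$ or $U$ are $o(\rho^2)$, and $\|FG\Phi\|\to1$.

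After rescaling, $t|V|f^2$ is an approximate delta function. For neighbouring pairs it yields at most the contact term plus $o(\rho^2)$. The other pairs contribute $o(\rho^2)$. By \eqref{sub}, optimizing and then letting $n\to\infty$ gives $\limsup\rho^{-3}e_t(\rho)\le e_{\rm LL}(\varkappa)$.

\emph{Lower bound.} Fix $n$ and a regular block. Start from a point on the face of $\OO$ where the $j$-th gap equals $s$. Shrink that gap $a$ to zero, keeping the midpoint of the pair fixed. All other gaps remain larger than $s$. So the regions swept out for different $j$ are disjoint from each other and from $\OO$, and on them $\m\ge(1-1/L)f(a)^2$.

Since $f$ is nondecreasing,
\[
f(a)^2|\psi(s)-\psi(a)|^2\le s\int_0^sf^2|\partial_a\psi|^2 .
\]
As $ts\to0$ and $s\to\infty$, the triangle inequality gives
\[
\int_0^sf^2\big(2|\partial_a\psi|^2+t|V||\psi|^2\big)da\ge(1-o(1))\varkappa\rho\,|\psi(s)|^2 .
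\]
Now $E^{\rm N}(n,\ell)$ is decreasing in $\ell$ and at most $Cn^3\ell^{-2}$. With Lemma \ref{norm} we conclude that the block energy is at least $(1-o(1))E^{\rm N}(n,\ell)$, uniformly over regular blocks.

Robinson's reflection argument \cite{Ro} gives, for all $b>0$,
\[
E^{\rm N}(n,\ell)\ge E^{\rm N}(n,\ell+2b)\ge E^{\rm D}(n,\ell+4b)-Cn/b^2 .
\]
Indeed, reflect the Neumann ground state evenly at both walls. In each variable multiply by a cutoff of slope $O(1/b)$ whose squares at mirror points add up to one. The norm is unchanged, the contact energy does not increase, and the kinetic energy grows by at most $Cn/b^2$.

Take $b=\sqrt n/\rho$, and let $-B$ be the right derivative of $\varepsilon$ at $1/\rho$. By scaling, $B$ is a fixed positive multiple of $\rho^3$. Convexity gives
\[
E^{\rm N}(n,\ell)\ge n\varepsilon(1/\rho)-B(\ell-n/\rho)-C\sqrt n\,\rho^2,
\]
with $C$ independent of $n$. For large $n$, Lemma \ref{blocks} yields
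\[
\liminf_{\rho\to0}\rho^{-3}e_t(\rho)\ge e_{\rm LL}(\varkappa)-C/\sqrt n .
\]
Let $n\to\infty$.
\end{proof}

\section{Examples}\label{s5}

\begin{example}[Attractive wells]
Let $V=-\pi^2/(2R^2)$ on $(0,R]$ and $V=0$ elsewhere. Then (V1)--(V3) hold, with $f=\sin(\pi x/2R)$ on $(0,R]$ and $f=1$ beyond. They also hold for $V=-4/\cosh^2x$, with $f=\tanh x$. Gaussian and exponential wells satisfy (V1) and (V2) at every depth, and (V3) selects the depth at which a pair starts to bind.
\end{example}

\begin{example}[Repulsive cores]
The potential $V=32x^{-10}-40x^{-6}$ satisfies (V1)--(V3), with $f=\exp(-x^{-4})$. The Lennard-Jones potential $\lambda(x^{-12}-x^{-6})$ satisfies (V1) and (V2) for all $\lambda>0$. These cores are impenetrable, so at the dimer threshold Theorem \ref{main} holds for bosonic atoms as well.
\end{example}

\begin{example}[Two wells]
Assumption (V2) cannot simply be dropped. Let $V=-V_0$ where $|x-1|<1/4$ or $|x-2|<1/4$. Let $V=M$ on the rest of $(0,3)$, and $V=0$ beyond. Choose $V_0$ so that $-2d^2/dx^2+V$ on $(0,3)$, with $f(0)=f'(3)=0$, has lowest eigenvalue zero. Then (V1) and (V3) hold, and $V_0\to8\pi^2$ as $M\to\infty$.

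In the relative plane of three particles, take the disc of radius $1/(4\sqrt2)$ centred where both gaps equal $1$. On this disc all three distances lie in the wells. Its Dirichlet ground state has energy $32j_0^2-3V_0$, where $j_0<2.41$ is the first zero of the Bessel function $J_0$. This is negative for large $M$. So three particles bind although two do not, and at low density the energy per particle stays below a negative constant.
\end{example}

We do not know whether Theorem \ref{main} holds for every nonpositive potential that satisfies (V1) and (V3).

\end{document}
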